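\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Bounds on the Plume Velocity and Local Heat Flux in Turbulent Thermal Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the size and velocity of plumes and on the local heat
flux from the Boussinesq equations, with no closure. The viscous and
free-fall laws that have been fitted to the plume velocity appear as the two
branches of one inequality, valid at every Prandtl number. The only length
in it is the correlation length of the temperature, which we bound from
below. If three measurable ratios describing the central region stay bounded
as the Rayleigh number Ra increases, the heat flux there lies between
constant multiples of ${\rm Ra}^{5/13}\sigma^{18/13}$ and
${\rm Ra}^{1/2}\sigma^{3/2}$, where $\sigma$ is the local temperature
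fluctuation. For $\sigma\sim{\rm Ra}^{-1/7}$ this excludes the earlier
prediction ${\rm Ra}^{1/7}$, and it forces ${\rm Ra}^{2/7}$ whenever
viscosity balances buoyancy. We also bound $\sigma$ from above in terms of
the Nusselt number.
\end{abstract}
\maketitle

In Rayleigh-B\'enard convection, a fluid fills an upright cylindrical cell of
height $L$ whose bottom plate is hotter than its top plate by $\Delta$. With
length, time and temperature in units of $L$, $L^2/\kappa$ and $\Delta$, the
Boussinesq equations read
\begin{gather}
{\rm Pr}^{-1}(\partial_t+{\bf v}\cdot\nabla){\bf v}
=-\nabla p+\nabla^2{\bf v}+{\rm Ra}\,T\hat{\bf z},\label{mom}\\
(\partial_t+{\bf v}\cdot\nabla)T=\nabla^2T,\label{heat}\\
\nabla\cdot{\bf v}=0.\label{inc}
\end{gather}
Here ${\bf v}$, $p$ and $T$ are the velocity, pressure and temperature,
${\rm Ra}=\alpha g\Delta L^3/(\nu\kappa)$ and ${\rm Pr}=\nu/\kappa$. The
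constants $\alpha$, $g$, $\nu$ and $\kappa$ are the expansion coefficient,
gravitational acceleration, viscosity and thermal diffusivity. All walls are
no-slip, the sidewall is insulating, and $T=1$ at $z=0$ and $T=0$ at $z=1$.
We consider smooth solutions with $0\le T\le1$ whose long-time averages,
denoted by an overbar, exist. Their kinetic energy is bounded in time. The
Nusselt number Nu is the mean of $-\partial_zT$ over either plate, and
\cite{SS90}
\begin{equation}
\langle|\nabla T|^2\rangle_V={\rm Nu},\quad
\langle|\nabla{\bf v}|^2\rangle_V={\rm Ra}({\rm Nu}-1),\label{global}
\end{equation}
where $\langle\cdot\rangle_V$ averages over time and over the cell volume $V$.

At large Ra much of the heat is carried by plumes. Ching {\it et al.}
\cite{Ching04} defined the plume velocity as the conditional average
$v_{pz}=\langle v_z|T\rangle$ at a fixed point. They explained their data by
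balancing the buoyancy of a temperature excess $\delta T$ against viscosity
at the cell center and against advection near the sidewall. In dimensional
form,
\begin{equation}
v_{pz}=g\alpha\,\delta T\,l_c^2/\nu,\qquad
v_{pz}^2=g\alpha\,\delta T\,l_s,\label{old}
\end{equation}
with fitted lengths $l_c$ and $l_s$. They took $l_c$ proportional to the
thermal boundary layer thickness $\lambda_{th}=L/(2{\rm Nu})$. Using
${\rm Nu}\sim{\rm Ra}^{2/7}$ and a central temperature fluctuation
$\sim{\rm Ra}^{-1/7}$ \cite{Castaing}, they obtained a central heat flux
$\sim{\rm Ra}^{1/7}$, which is a vanishing fraction of Nu.

Later work gave larger effective exponents for this flux: $0.45$ in the
scaling theory of Grossmann and Lohse \cite{GL04}, $0.49$ in experiment
\cite{Shang08}, and $0.43$ in simulation \cite{Lak12}. These values rest on
scaling hypotheses or on fits over a few decades. Exact equations are known
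for the conditional averages \cite{Lulff} and for the heat flux at each scale
\cite{scale}, but they are not closed. Rigorous bounds, such as that of
Ref.~\cite{CM}, concern the global transport. We know of no lower bound on
the local heat flux or the plume velocity, in terms of the temperature
fluctuation, that has been derived from Eqs.~(\ref{mom})--(\ref{inc}).

In this Letter, we derive such bounds. We first prove two inequalities that
hold at every Ra and Pr and assume neither homogeneity nor isotropy. One
limits the plume size from below, and the other replaces both balances in
Eq.~(\ref{old}). We then use them to confine the Ra dependence of the plume
velocity, the local heat flux and the temperature fluctuation.

Let $\Omega$ be a ball of radius $2R$ in the fluid, centered at the origin
and filling a fraction $\phi$ of the cell. We call it the core and have the
cell center in mind, although its position is arbitrary. Let $T_0$ be its
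mean temperature and $\delta T=T-T_0$. We write $\|X\|_q^q$ for the average
of $|X|^q$ over time and $\Omega$. The local heat flux $j_c$ is the average
of $v_z\delta T$ over time and $\Omega$, and $u_p=\|v_{pz}\|_2$ is the
root-mean-square plume velocity.

Fix a smooth radial function $G\ge0$ with unit integral and support in the
unit ball. Set $G_\rho({\bf y})=\rho^{-3}G({\bf y}/\rho)$, $\eta=G_R$ and
$\langle X\rangle_c=\overline{\int\eta X\,d{\bf x}}$. The notation
$a\lesssim b$ means $a\le cb$ with $c$ depending only on $G$. For
$|{\bf y}|\le R$,
\begin{equation}
\langle|X({\bf x}-{\bf y})|^q\rangle_c\lesssim\|X\|_q^q,\label{shift}
\end{equation}
and the same holds with the weight $\eta$ replaced by $R|\nabla\eta|$ or
$R^2|\nabla^2\eta|$. We use this repeatedly, together with H\"older's
inequality.

The temperature field is described by the correlation
$C({\bf y})=\langle\delta T({\bf x})\delta T({\bf x}-{\bf y})\rangle_c$ and
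its averages $C_\rho=\int G_\rho C\,d{\bf y}$, which are continuous in $\rho$
with $C_0=C({\bf 0})$. We define the amplitude $\sigma$, assumed positive,
and the correlation length $\ell$ by
\begin{equation}
\sigma^2=C_0-C_R,\qquad C_0-C_\ell=\sigma^2/2,\label{def}
\end{equation}
taking the smallest root, so that $0<\ell<R$. If the temperature decorrelates
across the core, $\sigma$ is its usual root-mean-square fluctuation. We take
$\ell$ as the measure of plume size. We also put
\begin{equation}
m=\|\delta T\|_4,\qquad f=m/\sigma\gtrsim1,
\end{equation}
so that $f^4$ is a flatness.

Buoyancy cannot drive a flow if the isotherms are horizontal, so a measure of
shape is needed too. Let $N$ be the decaying solution of
$\nabla^2N=G_\ell-G_R$. Its source is radial and has zero integral, so $N$
vanishes for $|{\bf y}|\ge R$. With $\nabla_h^2=\partial_x^2+\partial_y^2$,
define
\begin{equation}
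\gamma=\frac{3}{\sigma^2}\int C\,\nabla_h^2N\,d{\bf y}.\label{gamma}
\end{equation}
Since $\int C\,\nabla^2N\,d{\bf y}=\sigma^2/2$, we have $\gamma=1$ for
isotropic $C$, $\gamma=3/2$ for vertical columns and $\gamma=0$ for
horizontal layers. We consider $\gamma>0$.

The velocity field is described by $U=\|{\bf v}\|_3$, the dissipation
$\epsilon=\|\nabla{\bf v}\|_2^2$, and the cascade rate
\begin{equation}
E=\frac{U^3}{R}+\sup_{0<|{\bf y}|\le R}
\frac{\langle|\delta_{\bf y}{\bf v}|^3\rangle_c}{|{\bf y}|},\label{E}
\end{equation}
where $\delta_{\bf y}X=X({\bf x}-{\bf y})-X({\bf x})$.

Our two basic results are
\begin{equation}
\ell^2\gtrsim\max\left\{\frac{\phi\,\sigma}{f^5\,{\rm Nu}},\
\frac{R^2}{f^4(1+RU)}\right\}\label{size}
\end{equation}
and
\begin{equation}
\frac{\gamma\,{\rm Ra}\,\sigma}{f}\lesssim
\left(1+\frac1{\rm Pr}\right)\frac{\epsilon^{1/2}}{\ell}
+\frac{E^{2/3}}{{\rm Pr}\,\ell^{1/3}}.\label{force}
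\end{equation}

We begin with Eq.~(\ref{size}). Let $D$ be the largest value of
$\langle(\delta_{\bf y}T)^2\rangle_c^{1/2}$ for $|{\bf y}|\le\ell$. By
Eq.~(\ref{def}),
$\sigma^2/2=-\int G_\ell\langle\delta T\,\delta_{\bf y}T\rangle_c\,d{\bf y}
\lesssim mD$, so
\begin{equation}
D\gtrsim\sigma/f.\label{D}
\end{equation}
We bound $D$ from above in two ways.

For a continuous function $h$ with primitive $H$, multiply Eq.~(\ref{heat})
by $H(T)$ and average over time and the cell. The left side and the sidewall
contribute nothing, and $H(T)$ is constant on each plate. Hence
\begin{equation}
\langle h(T)|\nabla T|^2\rangle_V={\rm Nu}\int_0^1h(\theta)\,d\theta.
\label{sum}
\end{equation}
This identity says that every isotherm conducts the same heat, as is familiar
from the theory of transport across scalar surfaces \cite{WD96}. It implies
that fluid in a narrow range of temperatures can hold only a small share of
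the thermal dissipation.

To use it, we truncate the temperature, a device borrowed from proofs of
interpolation inequalities \cite{Ledoux}. For $A>0$, let $X_A$ be $\delta T$
clipped to the interval $[-A,A]$. Letting $h$ decrease to the indicator of
$[T_0-A,T_0+A]$ in Eq.~(\ref{sum}) gives
$\|\nabla X_A\|_2^2\le2A\,{\rm Nu}/\phi$. The remainder obeys
$|\delta T-X_A|\le\delta T^2/(4A)$, because $s-A\le s^2/(4A)$ for all $s$.
Writing $\delta_{\bf y}X_A$ as a line integral of $\nabla X_A$, we find
\begin{equation}
D\lesssim\ell\,(A\,{\rm Nu}/\phi)^{1/2}+m^2/A.
\end{equation}
Choose $A$ to be a sufficiently large fixed multiple of $f^3\sigma$. The last
term is then absorbed by Eq.~(\ref{D}), leaving
$\sigma^2/f^2\lesssim\ell^2f^3\sigma\,{\rm Nu}/\phi$. This is the first bound
in Eq.~(\ref{size}).

For the second bound, multiply Eq.~(\ref{heat}) by $\eta_{\bf y}\delta T$,
where $\eta_{\bf y}=\eta({\bf x}+{\bf y})$ and $|{\bf y}|\le R$. This gives
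\begin{align}
\langle|\nabla T({\bf x}-{\bf y})|^2\rangle_c
&=\tfrac12\overline{\int\delta T^2({\bf v}\cdot\nabla\eta_{\bf y}
+\nabla^2\eta_{\bf y})\,d{\bf x}}\nonumber\\
&\lesssim m^2(1+RU)/R^2.
\end{align}
Thus $D^2\lesssim\ell^2m^2(1+RU)/R^2$, and Eq.~(\ref{D}) completes the proof
of Eq.~(\ref{size}).

This result already bears on the choice $l_c\sim\lambda_{th}$. Take $f$
bounded, $\sigma\sim{\rm Ra}^{-1/7}$ and ${\rm Nu}\sim{\rm Ra}^{2/7}$. The
global relation (\ref{global}) gives only
$\ell^2\gtrsim\phi\sigma^2/(f^2{\rm Nu})$, which would just allow plumes of
thickness $\lambda_{th}$. Equation~(\ref{size}) gains a factor of order
$1/\sigma$ and makes $\ell$ at least of order ${\rm Ra}^{-3/14}$. The ratio
of the plume size to $\lambda_{th}$ therefore diverges at least as
${\rm Ra}^{1/14}$, at any Pr. Such growth is only 18\% per decade and is
easily missed.

Next we prove Eq.~(\ref{force}). We remove the pressure and the sweeping by
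large eddies with the kernel
\begin{equation}
K_i=\delta_{iz}\nabla^2N-\partial_i\partial_zN.
\end{equation}
It is smooth, vanishes for $|{\bf y}|\ge R$, and satisfies $\partial_iK_i=0$
and $\int K_i\,d{\bf y}=0$. Repeated indices are summed. The potential of
$G_\rho$ is smooth and equals $-1/(4\pi|{\bf y}|)$ for $|{\bf y}|\ge\rho$. By
scaling, its third derivatives are $\lesssim(\rho+|{\bf y}|)^{-4}$. Therefore
$|\nabla K|\lesssim(\ell+|{\bf y}|)^{-4}$ and
\begin{equation}
\int|\nabla K|\,|{\bf y}|^{2/3}d{\bf y}\lesssim\ell^{-1/3}.\label{kernel}
\end{equation}

For $|{\bf x}|\le R$, define the convolutions
\begin{equation}
W=K_i*v_i=(G_\ell-G_R)*v_z,\quad B=K_z*\delta T,
\end{equation}
where Eq.~(\ref{inc}) has been used. Thus $W$ is the vertical velocity at
scales between $\ell$ and $R$. Since $K_z=\nabla_h^2N$, Eq.~(\ref{gamma})
gives $\langle\delta T\,B\rangle_c=\gamma\sigma^2/3$.

We convolve the $i$th component of Eq.~(\ref{mom}) with $K_i$. The pressure
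drops out because $\partial_iK_i=0$. The advection term becomes
$\int\partial_jK_i({\bf y})\,(v_iv_j)({\bf x}-{\bf y})\,d{\bf y}$, which we
treat in the manner of Constantin, E and Titi \cite{CET}, writing
\begin{align}
(v_iv_j)({\bf x}-{\bf y})={}&\delta_{\bf y}v_i\,\delta_{\bf y}v_j
+v_j({\bf x})v_i({\bf x}-{\bf y})\nonumber\\
&+v_i({\bf x})v_j({\bf x}-{\bf y})-(v_iv_j)({\bf x}).
\end{align}
The second term gives ${\bf v}\cdot\nabla W$. The third gives zero by
Eq.~(\ref{inc}), and the fourth gives zero because
$\int\partial_jK_i\,d{\bf y}=0$. We obtain
\begin{gather}
(\partial_t+{\bf v}\cdot\nabla)W+\Pi
={\rm Pr}\,(\nabla^2W+{\rm Ra}\,B),\label{W}\\
\Pi=\int\partial_jK_i({\bf y})\,\delta_{\bf y}v_i\,\delta_{\bf y}v_j\,d{\bf y}.
\end{gather}

Now multiply Eq.~(\ref{W}) by $\eta\,\delta T$ and Eq.~(\ref{heat}) by
$\eta W$, add, integrate by parts and average over time. The time derivative
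drops out because $\int\eta W\delta T\,d{\bf x}$ is bounded. The result is an
exact force balance for the plumes,
\begin{equation}
\gamma\,{\rm Ra}\,\sigma^2/3=F_\nu+F_I,\label{balance}
\end{equation}
with the diffusive and inertial terms
\begin{align}
F_\nu&=-\langle\delta T\,\nabla^2W\rangle_c
-\frac1{\rm Pr}\overline{\int\delta T\,\nabla^2(\eta W)\,d{\bf x}},\\
F_I&=\frac1{\rm Pr}\left[\langle\delta T\,\Pi\rangle_c
-\overline{\int\delta T\,W\,{\bf v}\cdot\nabla\eta\,d{\bf x}}\right].
\end{align}

To estimate $F_\nu$, note that
\begin{align*}
\nabla^2W&=\partial_j(G_\ell-G_R)*\partial_jv_z,\\
\nabla W&=(G_\ell-G_R)*\nabla v_z,\\
W&=\textstyle\int(G_\ell-G_R)\,\delta_{\bf y}v_z\,d{\bf y}.
\end{align*}
By Eq.~(\ref{shift}), their root-mean-square values on the support of $\eta$
are $\lesssim\epsilon^{1/2}/\ell$, $\epsilon^{1/2}$ and $R\epsilon^{1/2}$,
respectively. As $\ell<R$,
\begin{equation}
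|F_\nu|\lesssim(1+{\rm Pr}^{-1})\,m\,\epsilon^{1/2}/\ell.\label{Fnu}
\end{equation}
For $F_I$, Eqs.~(\ref{E}) and (\ref{kernel}) give
\begin{align}
|\langle\delta T\,\Pi\rangle_c|
&\le\langle|\delta T|^3\rangle_c^{1/3}\int|\nabla K|\,
\langle|\delta_{\bf y}{\bf v}|^3\rangle_c^{2/3}d{\bf y}\nonumber\\
&\lesssim mE^{2/3}\ell^{-1/3}.
\end{align}
The other term in the bracket is $\lesssim mU^2/R\le mE^{2/3}R^{-1/3}$, which
obeys the same bound. Inserting these estimates in Eq.~(\ref{balance}) and
dividing by $m=f\sigma$ proves Eq.~(\ref{force}).

We now turn to the plume velocity. Since $\delta T$ is a function of $T$,
$j_c$ is also the average of $v_{pz}\delta T$ \cite{Ching04}. Conditional
averaging cannot increase a mean square, so
\begin{equation}
j_c/m\le u_p\le U.\label{chain}
\end{equation}
For $j_c>0$, define
\begin{equation}
Y=\epsilon+E/{\rm Pr},\qquad\Lambda=Y/({\rm Ra}\,j_c).
\end{equation}
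The ratio $\Lambda$ compares the rates at which kinetic energy is dissipated
and cascaded in the core with the rate at which buoyancy produces it there.

One of the two terms on the right of Eq.~(\ref{force}) must account for at
least half of the sum. Solving for $\epsilon$ or $E$ and using
$u_p\ge Y/(\Lambda\,{\rm Ra}\,m)$, we get
\begin{equation}
u_p\gtrsim\frac{\gamma}{\Lambda f^2}\min\left\{
\frac{{\rm Pr}^2\,{\rm Ra}\,\vartheta\ell^2}{(1+{\rm Pr})^2},\
({\rm Ra\,Pr}\,\vartheta\ell)^{1/2}\right\},\label{branches}
\end{equation}
where $\vartheta=\gamma\sigma/f$. In dimensional form and for
${\rm Pr}\ge1$, the two branches are proportional to
$g\alpha\vartheta\ell^2/\nu$ and $(g\alpha\vartheta\ell)^{1/2}$. They have
the forms of the two laws in Eq.~(\ref{old}). Here, however, neither balance
has been assumed, and the two fitted lengths are replaced by one that is
measured with thermometers alone.

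An upper bound is elementary. We have
$U^3\le R\,{\rm Pr}\,Y=\Lambda R\,{\rm Pr\,Ra}\,j_c$ and $j_c\le mU$, so
\begin{equation}
u_p\le U\le(\Lambda R\,{\rm Pr\,Ra}\,m)^{1/2}.\label{upper}
\end{equation}

We can also eliminate $\ell$. Fix Pr and the geometry, and let $c$ denote
positive constants that depend only on them and on $G$. Since
$U^3\le R\,{\rm Pr}\,Y$, the second bound in Eq.~(\ref{size}) gives
$1/\ell\le cf^2(1+Y)^{1/6}$. The two terms on the right of Eq.~(\ref{force})
are then at most $cf^2(1+Y)^{2/3}$ and $cf^2(1+Y)^{13/18}$. Hence
\begin{equation}
1+\Lambda\,{\rm Ra}\,j_c\ge c\,(\gamma\,{\rm Ra}\,\sigma/f^3)^{18/13}.
\label{Y}
\end{equation}

Everything up to this point follows from the equations of motion and the
definitions. To read off exponents, we assume that $f$, $1/\gamma$ and
$\Lambda$ stay bounded as Ra increases. We have not proved this, but each
ratio can be measured. Bounded $f$ means a bounded flatness, and bounded
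$1/\gamma$ means that the core does not become horizontally layered. Bounded
$\Lambda$ follows if $\epsilon/({\rm Ra}\,j_c)$ and $E/({\rm Pr}\,\epsilon)$
are bounded. The first of these ratios was found to be of order one at the
cell center by Ni, Huang and Xia \cite{Ni11}. Boundedness of the second is
Kolmogorov's estimate of the cascade rate. It agrees with the scaling
observed in the central region, which is that of isotropic turbulence
\cite{Sun06}.

Under this assumption and for large ${\rm Ra}\,\sigma$, Eqs.~(\ref{chain}),
(\ref{upper}) and (\ref{Y}) give
\begin{gather}
c_1({\rm Ra}\,\sigma)^{5/13}\le u_p\le c_2({\rm Ra}\,\sigma)^{1/2},
\label{uwindow}\\
c_1\,{\rm Ra}^{5/13}\sigma^{18/13}\le j_c\le c_2\,{\rm Ra}^{1/2}\sigma^{3/2},
\label{jwindow}
\end{gather}
with positive constants $c_1$ and $c_2$ independent of Ra. For
$\sigma\sim{\rm Ra}^{-1/7}$, any asymptotic law $j_c\sim{\rm Ra}^{\beta}$
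must therefore have
\begin{equation}
17/91\le\beta\le2/7.
\end{equation}
The lower limit excludes $\beta=1/7=13/91$. The upper limit shows that the
effective exponents $0.43$--$0.49$ \cite{GL04,Shang08,Lak12} cannot persist
unless $\sigma$ comes to decay more slowly.

The lower bounds rise to meet the upper bounds in two cases. The first is
that $\ell$ remains a fixed fraction of $R$. Then Eqs.~(\ref{branches}) and
(\ref{upper}) match, and Deardorff's convective scaling \cite{Deardorff}
follows as a two-sided estimate. The second is that inertia is subdominant,
$F_I\le F_\nu$, which is the premise of Ref.~\cite{Ching04} at the cell
center. Only the first term of Eq.~(\ref{force}) is then needed, and the
exponent $18/13$ in Eq.~(\ref{Y}) becomes $3/2$. In both cases $j_c$ is of
the order of ${\rm Ra}^{1/2}\sigma^{3/2}$.

In the second case, Eqs.~(\ref{balance}) and (\ref{Fnu}) and the first bound
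in Eq.~(\ref{size}) also give
\begin{equation}
\frac{\epsilon}{\rm Ra}\gtrsim\frac{{\rm Pr}^2}{(1+{\rm Pr})^2}\,
\frac{\gamma^2\phi}{f^7}\,\frac{{\rm Ra}\,\sigma^3}{\rm Nu}.\label{visc}
\end{equation}
This involves no assumption about $E$. With $j_c$ of order
$\epsilon/{\rm Ra}$, the fraction $j_c/{\rm Nu}$ is at least of order
${\rm Ra}\,\sigma^3/{\rm Nu}^2$, which is independent of Ra for the exponents
used in Ref.~\cite{Ching04}. A viscous balance with those exponents thus
makes the core carry a finite fraction of the heat. This reverses the
asymptotic conclusion drawn there, although it does not contradict the
observation that the sidewall flux is larger at the Ra studied so far.

Finally, we bound the temperature fluctuation itself. Equation~(\ref{global})
gives $\epsilon\le{\rm Ra}({\rm Nu}-1)/\phi$. At infinite Pr the left side of
Eq.~(\ref{mom}) is absent and $F_I=0$. Equation~(\ref{visc}) then holds with
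no further assumption, and
\begin{equation}
\sigma^3\lesssim\frac{f^7}{\gamma^2\phi^2}\,
\frac{{\rm Nu}({\rm Nu}-1)}{\rm Ra}.\label{sigma}
\end{equation}
The exponents $2/7$ and $-1/7$ of Castaing {\it et al.} \cite{Castaing}
saturate this inequality. Our proofs apply unchanged to a horizontally
periodic layer. For such a layer, with period equal to its height, no-slip
plates and infinite Pr, Chanillo and Malchiodi \cite{CM} proved that Nu is at
most a constant times ${\rm Ra}^{1/3}$ at large Ra. Hence
\begin{equation}
\sigma\le c\,(f^7/\gamma^2)^{1/3}\,{\rm Ra}^{-1/9}.
\end{equation}
The exponent $-1/9$ is the one that convective scaling \cite{Deardorff} gives
for ${\rm Nu}\sim{\rm Ra}^{1/3}$, and here it is an upper bound.

At fixed finite Pr, suppose that $f$, $1/\gamma$ and
$E/({\rm Pr}\,\epsilon)$ are bounded. Then $\epsilon$ and $E$ are at most of
order ${\rm Ra\,Nu}$, and Eq.~(\ref{force}) with the first bound in
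Eq.~(\ref{size}) gives
\begin{equation}
\sigma\le c_3\max\left\{({\rm Nu}^2/{\rm Ra})^{1/3},\
({\rm Nu}^5/{\rm Ra}^2)^{1/7}\right\},
\end{equation}
with $c_3$ independent of Ra. The fluctuation in the core must therefore
vanish whenever Nu grows more slowly than ${\rm Ra}^{2/5}$.

In summary, we have obtained from the Boussinesq equations a lower bound on
the plume size and an exact force balance for the plumes. Together they
replace two fitted laws for the plume velocity by one inequality valid at all
Pr. When three measurable ratios are bounded, they confine the local heat
flux to the range (\ref{jwindow}), which excludes the ${\rm Ra}^{1/7}$ law,
and they fix its scaling when viscosity balances buoyancy. The bounds concern
averages over a region of finite size, and the magnitude of the plume
velocity rather than its full dependence on $T$. Their constants have not
been optimized, so they restrict exponents rather than present-day numerical
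values. It remains open whether the three ratios can be bounded from the
equations, and whether the exponent $5/13$ in Eq.~(\ref{uwindow}) can be
raised to $1/2$ in general.

\end{document}
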